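\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psd}{{\mathcal{S}_+}}
\newcommand{\dnn}{\mathcal{DNN}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\tr}{Tr}

\title{Semidefinite relaxations of graph isomorphism:\\
Algebras, branch decompositions, and exact separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

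\begin{abstract}
Man\v{c}inska, Roberson, and Varvitsiotis characterized two semidefinite relaxations of graph isomorphism in terms of matrix algebras, and Roberson and Seppelt extended this to all levels of the Lasserre hierarchy. In this paper we consider the moment relaxation of any degree $k$ with any choice of sizes for its localizing matrices. We characterize each of these relaxations algebraically and by homomorphism counts, determine exactly which homomorphism counts it preserves, and find all implications between the relaxations. The strongest one of degree $k$ corresponds to the graphs of branchwidth at most $k$. As an application, for $t\ne 2$ the $t$-th Lasserre level implies Sherali--Adams level $\lceil 3t/2\rceil$ and no higher level; the previous bound was $t$. We also show that exactly $\lceil 4t/3\rceil$ Lasserre levels are needed to simulate $t$ levels with nonnegativity constraints.
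\end{abstract}

\section{Introduction}

An isomorphism between graphs $G$ and $H$ is a bijection $V_G\to V_H$ that preserves $\rel$, where $\rel(x,x')$ records whether two vertices are equal, adjacent, or neither. All our graphs are finite and simple, and $G$ and $H$ are nonempty. Isomorphisms are the $01$-solutions of a system of polynomial equations in variables $X_{gh}$, with $g\in V_G$ and $h\in V_H$. One obtains convex relaxations by asking only for a linear functional that behaves, on polynomials of low degree, like an average over solutions.

Concretely, a \emph{type} is a pair $(k,R)$ where $k\ge2$ is an integer and $R$ is a nonempty subset of $\{0,1,\ldots,\lfloor k/2\rfloor\}$. We call $G$ and $H$ \emph{$(k,R)$-isomorphic}, and write $G\cong_{k,R}H$, if there is a linear functional $y$ on the real polynomials of degree at most $k$ such that $y(1)=1$ and
\begin{align}
\sum_{h'} y(qX_{gh'})=\sum_{g'} y(qX_{g'h})&=y(q) &&\text{for all $g,h$, if }\deg q\le k-1,\label{sums}\\
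y(qX_{gh}X_{g'h'})&=0 &&\text{if }\rel(g,g')\ne\rel(h,h'),\ \deg q\le k-2,\label{zeros}\\
y(mp^2)&\ge0 &&\text{if }r\in R,\ \deg p\le r,\ \deg m\le k-2r.\label{pos}
\end{align}
Here $p,q$ range over polynomials and $m$ over monomials. Note that \eqref{sums} and \eqref{zeros} give $y(qX_{gh}^2)=y(qX_{gh})$. Condition \eqref{pos} says that certain matrices, the \emph{localizing matrices}, are positive semidefinite (psd), so this is a semidefinite program.

The standard hierarchies are special cases. Type $(k,\{0\})$ is level $k$ of the Sherali--Adams hierarchy, which is equivalent to the $(k-1)$-dimensional Weisfeiler--Leman method \cite{AM,Malkin,GO}. Types $(2t,\{t\})$ and $(2t,\{0,t\})$ are level $t$ of the Lasserre hierarchy without and with nonnegativity constraints.\footnote{In \cite{RS}, Condition \eqref{sums} is first imposed for $\deg q\le 2t-2$, and the two versions are shown to be equivalent.} For $t=1$ these are the $\psd$- and $\dnn$-isomorphisms of Man\v{c}inska, Roberson, and Varvitsiotis \cite{MRV}. The strongest relaxation of degree $k$ uses the full set $R_k=\{0,\ldots,\lfloor k/2\rfloor\}$, in the manner of Schm\"udgen's Positivstellensatz.

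\paragraph{Summary of results and related work.}
The main theorem of \cite{MRV} identifies $\psd$- and $\dnn$-isomorphism with isomorphism of partially coherent and coherent algebras respectively. Roberson and Seppelt \cite{RS} extended it to all Lasserre levels. They also showed that level $t$ is feasible precisely when the homomorphism counts $\hom(F,G)$ and $\hom(F,H)$ agree for all $F$ in a recursively generated class $\mathcal L_t$ (or $\mathcal L_t^+$, with nonnegativity). For Sherali--Adams level $k$ the corresponding class consists of the graphs of treewidth less than $k$ \cite{Dvorak,DGR}.

To every type we associate an algebra $\A_G$ for each graph $G$, and a class of graphs $\B_{k,R}$. The class is defined by tree decompositions whose branching nodes satisfy
\[
u-k\ \le\ r\ \le\ 2k-u-d\qquad\text{for some }r\in R,
\]
where $u$ is the size of the bag and $d$ is the number of its vertices shared with all three neighboring bags (see Definition~\ref{def:dec}).

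\begin{result}\label{res:char}
For every type, $G\cong_{k,R}H$ if and only if $\A_G$ and $\A_H$ are equivalent, if and only if $\hom(F,G)=\hom(F,H)$ for all $F\in\B_{k,R}$. The class $\B_{k,R_k}$ consists of the graphs of branchwidth at most $k$.
\end{result}

The characterizations of \cite{MRV} are the types $(2,\{1\})$ and $(2,\{0,1\})$. The algebraic part of our proof follows \cite{MRV,RS}. What is new is the range of types and the explicit description of the classes, on which the remaining results depend.

A characterization of this kind shows that certain counts are preserved. It does not show that any count fails to be preserved, and this is what one needs in order to separate two relaxations. Our main result supplies the converse.

\begin{result}\label{res:closed}
For every type and every graph $F\notin\B_{k,R}$, there are graphs $G\cong_{k,R}H$ with $\hom(F,G)\neq\hom(F,H)$.
\end{result}

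In the terminology of Roberson \cite{Roberson}, each class $\B_{k,R}$ is \emph{homomorphism distinguishing closed}. This was known for bounded treewidth, by work of Neuen \cite{Neuen}, and for outerplanar graphs, by work of Neuen and Seppelt \cite{NS}. Those results cover the types with $R=\{0\}$ or $k=2$. To our knowledge all other cases are new, including every Lasserre level $t\ge2$ and branchwidth at most $k$ for every $k\ge3$. The property does not follow from closure under minors and disjoint unions, since Roberson's conjecture to that effect was refuted by Kristj\'ansson~\cite{Kris}.

Using Result~\ref{res:closed} we decide, for any two types, whether one implies the other. The case $R=\{0\}$ has a slightly different answer, which is given in Theorem~\ref{thm:compare}.

\begin{result}\label{res:compare}
Let $R\neq\{0\}$ and $\Delta=k'-k$. Then $(k',R')$-isomorphism implies $(k,R)$-isomorphism if and only if $\Delta\ge0$ and $R'$ meets the interval $[r-\Delta,r+2\Delta]$ for every $r\in R$.
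\end{result}

Atserias and Fijalkow \cite{AF} proved that the Lasserre and Sherali--Adams hierarchies for graph isomorphism agree up to a constant factor in the level. Roberson and Seppelt found the exact factor in one direction: Sherali--Adams level $3t$ implies Lasserre level $t$, and level $3t-1$ does not. In the other direction, Lasserre level $t$ was known to imply Sherali--Adams level $t$, and level $\max\{2t,3\}$ when nonnegativity is added. The optimal bounds were left open in \cite{RS}. We determine them, together with the exact cost of removing nonnegativity.

\begin{result}\label{res:las}
The highest Sherali--Adams level implied by Lasserre level $t$ is $\lceil 3t/2\rceil$ if $t\ne2$, and $4$ if $t=2$. With nonnegativity it is $\max\{2t,3\}$. The lowest Lasserre level that implies level $t$ with nonnegativity is $\lceil 4t/3\rceil$.
\end{result}

In particular, the separation of $\psd$- from $\dnn$-isomorphism in \cite{MRV} persists at every level, with a gap that grows linearly.

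\section{Decompositions of graphs}\label{sec:dec}

In this section we define the classes $\B_{k,R}$. A type $(k,R)$ is fixed until the end of Section~\ref{sec:closed}.

\subsection{Admissible triads}

A \emph{triad} is a triple $(S_1,S_2,S_3)$ of finite sets such that each element of their union lies in at least two of them. We write $u=|S_1\cup S_2\cup S_3|$ and $d=|S_1\cap S_2\cap S_3|$, so that $|S_1|+|S_2|+|S_3|=2u+d$. The triad is \emph{admissible} if $|S_i|\le k$ for all $i$ and some $r\in R$ satisfies
\begin{equation}\label{interval}
u-k\le r\le 2k-u-d.
\end{equation}
The following lemma relates this condition to the degrees in \eqref{pos}.

\begin{lemma}\label{lem:cover}
Consider a triad with $|S_i|\le k$ for all $i$, and an integer $0\le r\le k/2$. The following are equivalent:
\begin{itemize}
\item[(1)] The inequalities \eqref{interval} hold.
\item[(2)] There are sets $D,P_1,P_2,P_3$ with $|D|\le k-2r$ and $|P_i|\le r$ such that $S_i\subseteq D\cup P_j\cup P_l$ whenever $\{i,j,l\}=\{1,2,3\}$.
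\end{itemize}
\end{lemma}

\begin{proof}
$(2)\implies(1)$. Clearly $u\le (k-2r)+3r$. An element of all three $S_i$ lies in $D$ or in at least two of the $P_i$. Hence $u+d\le 2|D|+\sum_i|P_i|\le 2k-r$.

$(1)\implies(2)$. Let $U=S_1\cup S_2\cup S_3$. The sets $Z_i=U\setminus S_i$ are pairwise disjoint. Put
\[
s=k+r-u\ge0,\qquad c_i=\max\{0,r-|Z_i|\},\qquad c=c_1+c_2+c_3.
\]
Since $|Z_i|\ge u-k$, we have $c_i\le s$. We also have $c\le 2s$. This is immediate if some $c_i$ is zero, and otherwise $c=3r-u+d\le 2s$ by the second inequality in \eqref{interval}.

Place $r-c_i$ elements of $Z_i$ in $P_i$. It suffices to place each of the other $u-3r+c$ elements of $U$ either in $D$ or in two of the $P_i$. Put as many as possible in $D$. If any remain, their number is $e=c-s$, and there is room for $c_i$ of them in $P_i$. We therefore need integers $e_i\ge\max\{0,e-c_i\}$ with sum $e$, where $e_i$ counts the remaining elements to be left out of $P_i$. These exist provided $\sum_{i\in I}(e-c_i)\le e$ for all $I\subseteq\{1,2,3\}$. This is trivial for $|I|\le1$, follows from $c_l\le s$ for $I=\{i,j\}$, and follows from $c\le2s$ for $|I|=3$.
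\end{proof}

Condition (2) survives taking images and subsets, so we obtain the following.

\begin{corollary}\label{cor:image}
If $(S_1,S_2,S_3)$ is an admissible triad and $\pi$ is a partial map, then $(\pi(S_1),\pi(S_2),\pi(S_3))$ is an admissible triad. So is every triad $(S_1',S_2',S_3')$ with $S_i'\subseteq\pi(S_i)$.
\end{corollary}

\subsection{The classes $\B_{k,R}$}

A \emph{tree decomposition} of $F$ consists of a tree $T$ and \emph{bags} $U_x\subseteq V_F$ for its nodes $x$. Every edge of $F$ must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{adhesion set} of an edge $xx'$ of $T$ is $U_x\cap U_{x'}$. We use two standard facts. Every clique lies in a bag. A connected set of vertices that meets two bags also meets every bag and adhesion set on the path between them.

\begin{definition}\label{def:dec}
A \emph{$(k,R)$-decomposition} is a tree decomposition over a tree of maximum degree at most three such that
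\begin{enumerate}
\item the bag of each node of degree at most two has size at most $k$;
\item at each node of degree three, the adhesion sets form an admissible triad whose union is the bag.
\end{enumerate}
We denote by $\B_{k,R}$ the class of graphs that have a $(k,R)$-decomposition.
\end{definition}

\begin{remark}\label{rem:subdivide}
Any two elements of the union of a triad lie together in one of its sets. Moreover, we may subdivide each edge of $T$ by a node whose bag is the adhesion set. Thus we can assume that every edge of $F$ lies in the bag of a node of degree at most two.
\end{remark}

\begin{lemma}\label{lem:minor}
Let $\pi$ be a partial map on $V_F$ whose fibers are connected in $F$. Applying $\pi$ to the bags of a tree decomposition of $F$ gives a tree decomposition of the minor obtained by contracting the fibers and deleting all other vertices. Its adhesion sets are the images of the original ones. Furthermore, $\B_{k,R}$ is closed under minors and disjoint unions.
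\end{lemma}

\begin{proof}
The bags meeting a fiber form a subtree, and a fiber meeting two adjacent bags meets their adhesion set. This proves the first two claims. Closure under minors then follows from Corollary~\ref{cor:image}. For a disjoint union, join the two trees by an edge between nodes of degree at most one.
\end{proof}

A \emph{branch decomposition} of $F$ is a tree with degrees one and three whose leaves are the edges of $F$. The \emph{middle set} of a tree edge consists of the vertices incident with edges of $F$ on both of its sides. The \emph{branchwidth} of $F$ is at most $k$ if $F$ has at most one edge or has a branch decomposition with all middle sets of size at most $k$ \cite{GMX}.

\begin{lemma}\label{lem:widths}
\begin{itemize}
\item[(i)] $\B_{k,\{0\}}$ is the class of graphs of treewidth less than $k$. Each of them has a $(k,\{0\})$-decomposition all of whose triads satisfy $u\le k$ and $d\le k-1$.
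\item[(ii)] $\B_{k,R_k}$ is the class of graphs of branchwidth at most $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $r=0$, \eqref{interval} bounds the size of a bag by $k$. Conversely, take a tree decomposition with bags of size at most $k$ and no two adjacent bags equal. Replace each node $x$ by a long path of nodes with bag $U_x$, attaching the old edges at distinct inner nodes. Every triad then has the form $(U_x,U_x,S)$ with $|S|\le k-1$.

(ii) Every triad with $|S_i|\le k$ is admissible for $R_k$. Indeed, $2u+d\le3k$ and $u+d\le|S_1|+|S_2|\le2k$, so $r=\max\{0,u-k\}$ lies in $R_k$ and satisfies \eqref{interval}. Given a branch decomposition, let the bag of a leaf be the ends of its edge, and the bag of an inner node the union of its three middle sets. The adhesion sets are the middle sets, and they form triads. Isolated vertices are added using Lemma~\ref{lem:minor}.

Conversely, take a decomposition as in Remark~\ref{rem:subdivide} and replace each node of degree at most two by a long path with the same bag. Attach each edge of $F$ as a new leaf to its own inner node of such a path, choosing a bag that contains it. Keep only the subtree spanned by the new leaves and suppress nodes of degree two. Each middle set is contained in an adhesion set or in an edge of $F$, so it has size at most $k$.
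\end{proof}

\section{Characterizing $(k,R)$-isomorphic graphs}\label{sec:char}

\subsection{The algebra of a graph}

Consider the following operations on real functions on $V_G^k$:
\begin{itemize}
\item[(O1)] permuting the coordinates;
\item[(O2)] multiplying entrywise by $(A_G)_{g_ig_j}$ or by $I_{g_ig_j}$, where $i\ne j$ and $A_G$ is the adjacency matrix;
\item[(O3)] the map $J_i$ that applies the all-ones matrix in coordinate $i$;
\item[(O4)] for $r\in R$, the product $(f*_rf')(\alpha,\gamma,\gamma')=\sum_{\gamma''}f(\alpha,\gamma,\gamma'')f'(\alpha,\gamma'',\gamma')$, where $\alpha\in V_G^{k-2r}$ and $\gamma,\gamma',\gamma''\in V_G^r$.
\end{itemize}

\begin{definition}
Let $\A_G$ be the smallest vector space that contains the all-ones function $\one$ and is closed under (O1)--(O4). An \emph{equivalence} is a linear bijection $\phi:\A_G\to\A_H$ with $\phi(\one)=\one$ that commutes with these operations, $A_G$ being replaced by $A_H$.
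\end{definition}

For $k=2$, the product $*_1$ is the matrix product and $*_0$ is the Schur product. Thus for $R=\{1\}$ and $R=\{0,1\}$ we recover the real matrices in the partially coherent and coherent algebras used in \cite{MRV}.

\subsection{From functionals to linear maps}

Suppose that $y$ witnesses $G\cong_{k,R}H$. For a set $S$ with $|S|\le k$ and tuples $\alpha\in V_G^S$, $\beta\in V_H^S$, write $X_{\alpha\beta}=\prod_{s\in S}X_{\alpha_s\beta_s}$. Let $\X_S$ be the matrix with $(\beta,\alpha)$-entry $X_{\alpha\beta}$, and let $Y_S=y(\X_S)$, with $y$ applied entrywise. We say that functions $f_G$ on $V_G^S$ and $f_H$ on $V_H^S$ are \emph{matched on $S$} if
\[
Y_Sf_G=f_H\quad\text{and}\quad Y_S^Tf_H=f_G.
\]
For $S=\emptyset$ this says that two numbers are equal. By \eqref{sums}, functions stay matched when we sum over a coordinate, or add a coordinate on which they do not depend (keeping at most $k$ coordinates). By \eqref{zeros}, they stay matched under (O2). The next lemma treats products. It is a localized form of the multiplicativity argument in \cite[Section~4.3]{MRV}.

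\begin{lemma}\label{lem:product}
Let $r\in R$ and let $D,P,Q,P'$ be disjoint sets with $|D|\le k-2r$ and $|P|,|Q|,|P'|\le r$. Suppose that $f_G,f_H$ are matched on $D\cup P\cup Q$ and $e_G,e_H$ are matched on $D\cup Q\cup P'$. Then the functions obtained from $f_Ge_G$ and $f_He_H$ by summing over the coordinates in $Q$ are matched on $D\cup P\cup P'$.
\end{lemma}

\begin{proof}
Fixing $\alpha\in V_G^D$ turns $f_G$ into a $V_G^P\times V_G^Q$ matrix $f_G^\alpha$ and $e_G$ into a $V_G^Q\times V_G^{P'}$ matrix $e_G^\alpha$. Define $f_H^\beta,e_H^\beta$ likewise for $\beta\in V_H^D$, and set
\[
M_{\alpha\beta}=\X_Pf_G^\alpha-f_H^\beta\X_Q,\qquad N_{\alpha\beta}=\X_Qe_G^\alpha-e_H^\beta\X_{P'}.
\]
The entries of these matrices have degree at most $r$. By \eqref{sums} and \eqref{zeros}, inside $y$ and within degree $k$ we may replace $\X_S^T\X_S$ and $\X_S\X_S^T$ by identity matrices, and $\sum_\alpha X_{\alpha\beta}$ and $\sum_\beta X_{\alpha\beta}$ by $1$. Hence, with $Y=Y_{D\cup P\cup Q}$,
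\[
\sum_{\alpha,\beta}y\big(X_{\alpha\beta}\tr(M_{\alpha\beta}^TM_{\alpha\beta})\big)=\|f_G\|^2-2\langle f_H,Yf_G\rangle+\|f_H\|^2=0,
\]
since $\|f_G\|^2=\langle Y^Tf_H,f_G\rangle=\langle f_H,Yf_G\rangle=\|f_H\|^2$. By \eqref{pos}, the form $(p,q)\mapsto y(X_{\alpha\beta}pq)$ is psd on polynomials of degree at most $r$. So every entry of $M_{\alpha\beta}$ has norm zero for this form, and by Cauchy--Schwarz it lies in the kernel of the form. The same holds for $N_{\alpha\beta}$, and therefore for
\[
M_{\alpha\beta}e_G^\alpha+f_H^\beta N_{\alpha\beta}=\X_Pf_G^\alpha e_G^\alpha-f_H^\beta e_H^\beta\X_{P'}.
\]
Multiplying on the right by $X_{\alpha\beta}\X_{P'}^T$, applying $y$, and summing over $\alpha$ gives
\[
\sum_\alpha y\big(X_{\alpha\beta}\X_Pf_G^\alpha e_G^\alpha\X_{P'}^T\big)=f_H^\beta e_H^\beta.
\]
This is the first of the two required equations. For the second, multiply on the left by $X_{\alpha\beta}\X_P^T$ and sum over $\beta$.
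\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:char}
For graphs $G$ and $H$ the following are equivalent:
\begin{itemize}
\item[(1)] $G\cong_{k,R}H$.
\item[(2)] $\hom(F,G)=\hom(F,H)$ for all $F\in\B_{k,R}$.
\item[(3)] There is an equivalence from $\A_G$ to $\A_H$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\implies(2)$. Take a decomposition of $F$ as in Remark~\ref{rem:subdivide}, and assign each edge of $F$ to one node of degree at most two whose bag contains it. Root the tree at a node of degree at most one. Let $S_x$ be the adhesion set between $x$ and its parent, with $S_x=\emptyset$ at the root. For $\alpha\in V_G^{S_x}$, let $f_G^x(\alpha)$ count the extensions of $\alpha$ to the union of the bags at or below $x$ that preserve the edges assigned at or below $x$. We show by induction that $f_G^x$ and $f_H^x$ are matched. At the root this is (2).

If $x$ has degree at most two, start from the functions of its child, or from the constant $1$ if it has none. Add the missing coordinates of $U_x$, apply (O2) for each edge assigned to $x$, and sum over $U_x\setminus S_x$.

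Now let $x$ have degree three. Let $S_1,S_2$ be the adhesion sets to its children and let $S_3=S_x$. Take $D,P_1,P_2,P_3\subseteq U_x$ from Lemma~\ref{lem:cover}, with $D$ disjoint from the $P_i$, and let $\tilde P_1,\tilde P_2,\tilde P_3$ be disjoint copies of $P_1,P_2,P_3$. By choosing one copy of each vertex of $S_1$, regard the functions of the first child as having coordinates $D\cup\tilde P_2\cup\tilde P_3$. Use (O2) to force copies of the same vertex to be equal. Do the same for the second child on $D\cup\tilde P_3\cup\tilde P_1$. Apply Lemma~\ref{lem:product} with $Q=\tilde P_3$, and then force copies of the same vertex in $\tilde P_1$ and $\tilde P_2$ to be equal. All copies of each vertex of $U_x$ have now been identified. Summing over all coordinates except one copy of each vertex of $S_3$ therefore gives $f_G^x$ and $f_H^x$.

$(2)\implies(3)$. We use a Gram matrix argument, as in \cite{GRS,RS}. A \emph{pattern} is a graph containing the vertices $1,\ldots,k$, with each edge marked $A$, $I$, or both, that has a $(k,R)$-decomposition in which a node of degree at most one has bag $[k]$. We call this node the root. The \emph{value} of a pattern in $G$ is the function on $V_G^k$ counting the extensions of $i\mapsto g_i$ that send $A$-edges to edges and $I$-edges to single vertices.

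Let $\tau$ be an expression built from $\one$ by (O1)--(O4), and $\tau_G$ its value in $G$. We claim that some pattern has value $\tau_G$ for every $G$. This is clear for $\one$, and is clearly preserved by (O1) and (O2). For $J_i$, rename the vertex $i$, add a new isolated vertex $i$, and append a new root. For (O4), write the two root bags as $D\cup P\cup Q$ and $D\cup Q\cup P'$ and glue the patterns along $D\cup Q$. Add a node with bag $D\cup P\cup Q\cup P'$, adjacent to both old roots and to a new root with bag $D\cup P\cup P'$. Its triad is admissible by Lemma~\ref{lem:cover}.

Given expressions $\tau,\tau'$, glue their patterns along $[k]$. Joining the roots shows that the resulting graph is in $\B_{k,R}$. Contract all of its $I$-edges. If this collapses an $A$-edge, then $\langle\tau_G,\tau'_G\rangle=0$ for all $G$. Otherwise $\langle\tau_G,\tau'_G\rangle=\hom(F,G)$ for the contracted graph $F$, which is in $\B_{k,R}$ by Lemma~\ref{lem:minor}. In both cases $\langle\tau_G,\tau'_G\rangle=\langle\tau_H,\tau'_H\rangle$. Thus $\tau_G\mapsto\tau_H$ extends to a linear bijection $\A_G\to\A_H$. It is an equivalence because the operations are linear or bilinear.

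$(3)\implies(1)$. Let $\phi$ be an equivalence. Since $J_1\one=|V_G|\one$, both graphs have the same number $n$ of vertices. For any $r\in R$, view a function $f(\alpha,\gamma,\gamma')$ as a block diagonal matrix of order $n^{k-r}$, with one block for each $\alpha$. Then $*_r$ is the matrix product, transposition is an instance of (O1), and the identity matrix arises from $\one$ by (O2). Moreover, $\tr(f)\one$ arises from $f$ by (O2) and (O3). Hence, after extending scalars to $\mathbb C$, the map $\phi$ is a trace-preserving $*$-isomorphism of unital self-adjoint matrix algebras.

Let $\Pi$ be the orthogonal projection onto $\A_G$, and regard $Y=\phi\circ\Pi$ as a real $V_H^k\times V_G^k$ matrix. Each operation in (O1)--(O3) preserves $\A_G$, as does its transpose, and so it commutes with $\Pi$. Therefore $Y$ intertwines these operations. For $0\le j\le k$ define
\[
y(X_{g_1h_1}\cdots X_{g_jh_j})=n^{j-k}\sum_{g_{j+1},\ldots,g_k}\ \sum_{h_{j+1},\ldots,h_k}Y_{h_1\ldots h_k,\,g_1\ldots g_k}.
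\]
This is well defined by (O1), and $Y\one=\one$ gives $y(1)=1$. Intertwining (O2) forces an entry of $Y$ to vanish when $\rel(g_i,g_j)\ne\rel(h_i,h_j)$, which gives \eqref{zeros}. The equation $YJ_i=J_iY$ says that summing $Y$ over $g_i$ and summing it over $h_i$ give the same result. This result thus depends on neither $g_i$ nor $h_i$, and equals $1/n$ times the sum over both. This gives \eqref{sums}.

Finally, fix $r\in R$. By Lemma~\ref{lem:cp}, the map $\phi\circ\Pi$, with $\Pi$ now defined on all matrices of order $n^{k-r}$, has a psd Choi matrix. For fixed $\alpha\in V_G^{k-2r}$ and $\beta\in V_H^{k-2r}$, its principal submatrix on the indices $((\alpha,\gamma),(\beta,\eta))$ has entries $y(X_{\alpha\beta}X_{\gamma\eta}X_{\gamma'\eta'})$. So \eqref{pos} holds when $\deg m=k-2r$ and $p$ is homogeneous of degree $r$. The general case reduces to this one on multiplying $m$ and the monomials of $p$ by powers of $\sum_hX_{gh}$, which by \eqref{sums} does not change $y(mp^2)$.
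\end{proof}

Together with Lemma~\ref{lem:widths}, this proves Result~\ref{res:char}.

\section{Characterizing the preserved homomorphism counts}\label{sec:closed}

In this section we prove Result~\ref{res:closed}. We first show that a graph with no decomposition carries a consistent system of signs on its cuts. We then use these signs as the Fourier coefficients of a functional.

\subsection{Graphs with no decomposition}

Let $F=(V,E)$. For $W,S\subseteq V$, let $\delta(W)$ be the set of edges with exactly one end in $W$, and $E(S)$ the set of edges with at least one end in $S$.

\begin{lemma}\label{lem:signs}
If $F\notin\B_{k,R}$, then there are signs $\sigma_S(W)\in\{1,-1\}$, defined whenever $|S|\le k$ and $\delta(W)\subseteq E(S)$, with the following properties:
\begin{itemize}
\item[(i)] $\sigma_S(\emptyset)=1$, $\sigma_S(V\setminus W)=-\sigma_S(W)$, and $\sigma_S(W)$ depends only on $W\setminus S$.
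\item[(ii)] $\sigma_{S'}(W)=\sigma_S(W)$ if $S\subseteq S'$ and $|S'|\le k$.
\item[(iii)] If $(S_1,S_2,S_3)$ is an admissible triad, $\delta(W_i)\subseteq E(S_i)$ for all $i$, and $W_1\sd W_2\sd W_3=\emptyset$, then $\sigma_{S_1}(W_1)\sigma_{S_2}(W_2)\sigma_{S_3}(W_3)=1$.
\end{itemize}
\end{lemma}

The family $\T$ below is a variant of the tangles of Robertson and Seymour \cite{GMX}. Its construction by maximality and Menger's theorem follows known proofs of duality theorems for width parameters \cite{BD,AMNT,Mazoit,DO}. The points specific to our setting are that admissibility survives this construction, and that it yields the multiplicative property (iii).

\begin{proof}
The \emph{interior} of a leaf of a tree decomposition is its bag minus its adhesion set. For a family $\T$ of subsets of $V$, define a \emph{$\T$-decomposition} as in Definition~\ref{def:dec}, over a tree with at least one edge, but with the following condition at leaves: the bag may have any size, the adhesion set has size at most $k$, and the interior belongs to $\T$. Since $F\notin\B_{k,R}$, it has no $\{\emptyset\}$-decomposition. Let $\T$ be a maximal family that contains $\emptyset$, is closed under subsets, and admits no $\T$-decomposition of $F$.

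\smallskip
\emph{Step 1: if $|S|\le k$ and $\delta(W)\subseteq E(S)$, then exactly one of $W\setminus S$ and $V\setminus(W\cup S)$ is in $\T$.}
If both were, the two bags $W\cup S$ and $(V\setminus W)\cup S$ would form a $\T$-decomposition. Suppose that neither is, and choose minimal sets $I_1\subseteq W\setminus S$ and $I_2\subseteq V\setminus(W\cup S)$ not in $\T$. For $j=1,2$ the family $\T\cup\{I_j\}$ is closed under subsets, so there is a $(\T\cup\{I_j\})$-decomposition. Some leaf $x_j$ of it has interior $I_j$. This leaf is unique, since $I_j\neq\emptyset$ and distinct leaves have disjoint interiors.

Let $S_0\subseteq V\setminus(I_1\cup I_2)$ be a smallest set meeting all paths from $I_1$ to $I_2$; the set $S$ is a candidate. Let $C_1$ consist of $S_0$ and the components of $F-S_0$ that meet $I_1$, and let $C_2$ consist of $S_0$ and the other components. By Menger's theorem there are $|S_0|$ internally disjoint paths from $I_1$ to $I_2$, with inner vertices outside $I_1\cup I_2$, each containing exactly one vertex of $S_0$. For $v\in S_0$, let $L_v$ be the segment of the path through $v$ that runs from its second vertex to $v$. Then $L_v$ avoids $I_1$, contains a neighbor of $I_1$, and meets $C_2$ only in $v$.

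Let $\pi$ fix $C_2$ pointwise, send $L_v$ to $v$, and be undefined elsewhere. Apply $\pi$ to the first decomposition. By Lemma~\ref{lem:minor} and Corollary~\ref{cor:image} we get a tree decomposition of $F[C_2]$ that still satisfies the conditions on adhesion sets and on nodes of degree two and three. The new bag of $x_1$ has size at most $k$, because $\pi$ is undefined on $I_1$. It contains $S_0$, because all neighbors of $I_1$ lay in the old bag. If $w$ is in the new interior of another leaf, then the fiber of $w$ meets the old bag of that leaf but not its adhesion set. Being connected, the fiber lies in the old interior, and hence so does $w$. So the new interior is in $\T$.

In the same way the second decomposition gives a decomposition of $F[C_1]$ in which the bag of $x_2$ has size at most $k$ and contains $S_0=C_1\cap C_2$. Joining $x_1$ to $x_2$ produces a $\T$-decomposition of $F$, a contradiction.

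\smallskip
Define $\sigma_S(W)=1$ if $W\setminus S\in\T$, and $\sigma_S(W)=-1$ otherwise. Step~1 gives (i). For (ii), apply closure under subsets to whichever of $W$ and $V\setminus W$ has sign $1$.

\smallskip
\emph{Step 2: property (iii) holds.}
Suppose that the product is $-1$. Replace each $W_i$ of sign $-1$ by its complement. There is an odd number of these, so now
\[
W_1\sd W_2\sd W_3=V\qquad\text{and}\qquad W_i\setminus S_i\in\T\text{ for all }i.
\]
Thus $V$ has a partition into sets $V_0,V_1,V_2,V_3$ with $W_i=V_0\cup V_i$. Let $U=S_1\cup S_2\cup S_3$ and $C=S_1\cap S_2\cap S_3$. Split $Z_i=U\setminus S_i$ into $Z_i^+=Z_i\cap W_i$ and $Z_i^-=Z_i\setminus W_i$. By symmetry we may assume that $|Z_1^-|\le|Z_2^-|,|Z_3^-|$. Put
\[
S_1'=S_1=C\cup Z_2\cup Z_3,\qquad S_2'=C\cup Z_2^+\cup Z_3^-\cup Z_1^-,\qquad S_3'=C\cup Z_3^+\cup Z_2^-\cup Z_1^-.
\]
These sets form a triad with union $U'=U\setminus Z_1^+$ and intersection $C$. By the choice of $Z_1^-$ we have $|S_2'|,|S_3'|\le|S_1|\le k$. Hence the triad is admissible.

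The sets $N_1=W_1\setminus S_1$, $N_2=V_2\setminus U$, and $N_3=V_3\setminus U$ partition $V\setminus U'$. They belong to $\T$, as $N_i\subseteq W_i\setminus S_i$. We check that the neighbors of $N_i$ lie in $N_i\cup S_i'$. For $i=1$ this holds because $\delta(W_1)\subseteq E(S_1)$. Let $w\in N_2$ have a neighbor $w'$. For each $j$ with $w'\notin S_j$, the edge $ww'$ is not in $\delta(W_j)$, so $w'\in W_j$ if and only if $j=2$. Hence $w'$ lies in $N_2$, $C$, $Z_2^+$, $Z_1^-$, or $Z_3^-$, as required. The case $i=3$ is symmetric. Thus a central bag $U'$ with three leaf bags $N_i\cup S_i'$ is a $\T$-decomposition, a contradiction.
\end{proof}

\subsection{The characterization}

We use the construction of Cai, F\"urer, and Immerman \cite{CFI} in the form given by Roberson \cite{Roberson}. Write $E(v)=E(\{v\})$. For $b\in\mathbb F_2^V$, the graph $F_b$ has vertices $(v,a)$, where $v\in V$ and $a\in\mathbb F_2^{E(v)}$ satisfies $\sum_ea_e=b_v$. Vertices $(v,a)$ and $(w,a')$ are adjacent if $vw\in E$ and $a_{vw}=a'_{vw}$. The next lemma is from \cite{Roberson}; we include its short proof.

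\begin{lemma}\label{lem:count}
If $\sum_vb_v=1$, then $\hom(F,F_b)<\hom(F,F_0)$.
\end{lemma}

\begin{proof}
Every homomorphism $F\to F_b$ projects to a homomorphism $\psi:F\to F$. The lifts of a fixed $\psi$ to $F_b$ are the solutions of a linear system over $\mathbb F_2$, and its lifts to $F_0$ are the solutions of the associated homogeneous system. So there are at least as many of the latter. If $\psi$ is the identity, it has a lift to $F_0$. A lift to $F_b$ would be an $x\in\mathbb F_2^E$ with $\sum_{e\in E(v)}x_e=b_v$ for all $v$, and summing over $v$ gives $0=1$.
\end{proof}

The last paragraph of the following proof adapts the equivalence class argument of Grigoriev \cite{Grigoriev} and Schoenebeck \cite{Schoenebeck}, which underlies the linear Lasserre lower bounds for graph isomorphism \cite{OWWZ,SSC}.

\begin{lemma}\label{lem:cfi}
If $F\notin\B_{k,R}$ is connected and $\sum_vb_v=1$, then $F_0\cong_{k,R}F_b$.
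\end{lemma}

\begin{proof}
For $Z\subseteq E$ and $x\in\mathbb F_2^E$ let $\chi_Z(x)=(-1)^{\sum_{e\in Z}x_e}$. The characters with $Z\subseteq E(S)$ form a basis of the real functions that depend only on $x|_{E(S)}$. For $|S|\le k$, define a linear functional on this space by
\[
\lambda_S(\chi_Z)=\begin{cases}(-1)^{\sum_{v\in W}b_v}\,\sigma_S(W)&\text{if }Z=\delta(W),\\0&\text{if $Z$ is not of the form $\delta(W)$,}\end{cases}
\]
with $\sigma$ from Lemma~\ref{lem:signs}. As $F$ is connected, $Z$ determines $W$ up to complement. Complementing changes the sign of both factors, so $\lambda_S$ is well defined. We have $\lambda_S(1)=1$ by (i), and $\lambda_{S'}$ extends $\lambda_S$ for $S\subseteq S'$ by (ii). Since $\delta(W)\sd E(v)=\delta(W\sd\{v\})$, property (i) also gives
\begin{equation}\label{parity}
\lambda_S(\chi_{E(v)}f)=(-1)^{b_v}\lambda_S(f)\qquad\text{for all $v\in S$ and all $f$.}
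\end{equation}

For vertices $g=(v,a)$ of $F_0$ and $h=(w,a')$ of $F_b$, let $\tilde X_{gh}(x)$ be $1$ if $v=w$ and $a'=a+x|_{E(v)}$, and $0$ otherwise. Call $v$ the \emph{base} of $X_{gh}$. For a monomial $m$ of degree at most $k$, let $\tilde m$ be the corresponding product of these functions. Put $y(m)=\lambda_S(\tilde m)$, where $S$ is any set of size at most $k$ containing the bases of the variables of $m$. Then $y(1)=1$.

For $g$ or $h$ with first coordinate $v$, both $\sum_{h'}\tilde X_{gh'}$ and $\sum_{g'}\tilde X_{g'h}$ equal $\frac12(1+(-1)^{b_v}\chi_{E(v)})$. Thus \eqref{sums} follows from \eqref{parity}. If $\tilde X_{gh}(x)\tilde X_{g'h'}(x)\ne0$, then $h,h'$ arise from $g,g'$ by adding the same $x$, and so $\rel(g,g')=\rel(h,h')$. This gives \eqref{zeros}.

It remains to verify \eqref{pos}. Let $D$ be the set of bases of $m$. Write $p=\sum_ic_ip_i$, where $p_i$ is a monomial with set of bases $P_i$. Since $\tilde m^2=\tilde m$,
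\[
y(mp^2)=\sum_{i,j}c_ic_j\,\lambda_{D\cup P_i\cup P_j}\big((\tilde m\tilde p_i)(\tilde m\tilde p_j)\big).
\]
Expand each $\tilde m\tilde p_i$ in characters. It then suffices to show that the matrix
\[
M_{(P,Z),(P',Z')}=\lambda_{D\cup P\cup P'}(\chi_{Z\sd Z'}),
\]
indexed by the pairs with $|P|\le r$ and $Z\subseteq E(D\cup P)$, is psd. An entry is nonzero exactly when $Z\sd Z'$ has the form $\delta(W)$. This is an equivalence relation on the indices, so $M$ is block diagonal, with entries $\pm1$ in each block. Take indices $\iota_j=(P_j,Z_j)$, $j=1,2,3$, in one block. The sets $D\cup P_2\cup P_3$, $D\cup P_1\cup P_3$, $D\cup P_1\cup P_2$ form an admissible triad by Lemma~\ref{lem:cover}. If $Z_2\sd Z_3=\delta(W_1)$ and $Z_1\sd Z_3=\delta(W_2)$, then $Z_1\sd Z_2=\delta(W_1\sd W_2)$. Hence (iii) gives $M_{\iota_1\iota_2}=M_{\iota_1\iota_3}M_{\iota_2\iota_3}$. Fixing $\iota_3$, we see that each block has the form $zz^T$.
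\end{proof}

\begin{theorem}\label{thm:closed}
A graph $F$ satisfies $\hom(F,G)=\hom(F,H)$ for all pairs $G\cong_{k,R}H$ if and only if $F\in\B_{k,R}$.
\end{theorem}

\begin{proof}
One direction is in Theorem~\ref{thm:char}. If $F\notin\B_{k,R}$, then by Lemma~\ref{lem:minor} some component $F'$ is not in $\B_{k,R}$. Let $b$ be the indicator vector of a vertex of $F'$. Then $F_0$ and $F_b$ are the disjoint unions of $F'_0$ and $F'_b$, respectively, with one and the same graph. Homomorphism counts from connected graphs are additive over disjoint unions. So Lemma~\ref{lem:cfi} and Theorem~\ref{thm:char} show that $F_0$ and $F_b$ have equal counts from all connected graphs in $\B_{k,R}$, and hence from all graphs in $\B_{k,R}$. Thus $F_0\cong_{k,R}F_b$, while $\hom(F,F_0)\ne\hom(F,F_b)$ by Lemma~\ref{lem:count}.
\end{proof}

\begin{corollary}\label{cor:inclusion}
$(k',R')$-isomorphism implies $(k,R)$-isomorphism if and only if $\B_{k,R}\subseteq\B_{k',R'}$.
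\end{corollary}

\section{Separations between the relaxations}\label{sec:sep}

By Corollary~\ref{cor:inclusion}, it remains to compare graph classes. To do so we build graphs that force a prescribed triad to be admissible.

\subsection{Forcing a triad}

Let $q\in\{3,4,5\}$ and let $S_1,\ldots,S_q$ be subsets of a finite set $U$, all of the same size $m\ge1$. Let $\Theta$ be the rooted tree whose root has $q$ children, the $i$-th being the root of a complete binary tree $\Theta_i$ of height $N$. The graph $\Gamma_N$ consists of disjoint cliques $K_x$ for $x\in\Theta$, each a copy of $U$, joined as follows. If $x'$ is the $i$-th child of the root $x$, add a perfect matching between the copy of $S_i$ in $K_x$ and the copy of $S_1$ in $K_{x'}$. For any other node $x$ with children $x',x''$, match the copies of $S_2$ and $S_3$ in $K_x$ with the copies of $S_1$ in $K_{x'}$ and $K_{x''}$ respectively.

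The graph $\Gamma_N$ has a \emph{natural} tree decomposition. Start from $\Theta$ with bags $K_x$. At each leaf of $\Theta$, attach two nodes whose bags are the copies of $S_2$ and $S_3$. Subdivide an edge of $\Theta$ carrying the matching $a_1b_1,\ldots,a_mb_m$ by $m$ nodes with bags $\{b_1,\ldots,b_j,a_j,\ldots,a_m\}$, for $j=1,\ldots,m$. To the $j$-th of these attach a leaf with bag $\{a_j,b_j\}$. The triads at the subdividing nodes have $u=m+1$ and $d=0$.

\begin{lemma}\label{lem:force}
Suppose that $\Gamma_N\in\B_{k',R'}$ for all $N$. Then $[q]$ has a partition into parts $Q_1,Q_2,Q_3$, of sizes $(1,1,1)$, $(2,1,1)$, or $(2,2,1)$ according to $q$, with the following property. If the sets $S_j'=\bigcup_{i\in Q_j}S_i$ form a triad, then this triad is admissible for $(k',R')$.
\end{lemma}

\begin{proof}
Put $w=2k'$ and choose $N$ with $2^{N-2w}\ge qw$. Take a $(k',R')$-decomposition of $\Gamma_N$. Its bags have size at most $w$. Root its tree $T$ arbitrarily, and order $T$ by ancestry. For each leaf $x$ of $\Theta$, choose a node $z(x)$ of $T$ whose bag contains $K_x$. For $\Lambda\subseteq\Theta$ let $K(\Lambda)=\bigcup_{x\in\Lambda}K_x$; this is connected whenever $\Lambda$ is. A \emph{full subtree} consists of a non-root node of $\Theta$ and all of its descendants.

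\smallskip
\emph{Step 1: a full subtree of height $2w$ has two leaves whose images under $z$ are incomparable.}
This is the usual lower bound argument for the pathwidth of trees. Suppose that the images form a chain. We claim that each full subtree of height $2j$ inside the given one has a leaf $x$ and $j+1$ disjoint subsets $\Lambda$ such that each $K(\Lambda)$ meets the bag of $z(x)$. This is clear for $j=0$. A full subtree of height $2j+2$ contains three disjoint ones of height $2j$. Let $x_1,x_2,x_3$ be the leaves they provide, numbered so that $z(x_2)$ lies on the path from $z(x_1)$ to $z(x_3)$. Removing the second subtree leaves a connected set $\Lambda$ containing $x_1$ and $x_3$, so $K(\Lambda)$ also meets the bag of $z(x_2)$. This proves the claim. For $j=w$ we obtain a bag with $w+1$ vertices, a contradiction.

\smallskip
\emph{Step 2: there are leaves $x_i\in\Theta_i$, for $i\in[q]$, with pairwise incomparable images.}
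The tree $\Theta_i$ contains at least $qw$ disjoint full subtrees $\Lambda$ of height $2w$. For each of them, take the lowest common ancestor in $T$ of the two images from Step~1. Its bag meets $K(\Lambda)$. So each node of $T$ arises at most $w$ times, and at least $q$ distinct nodes arise. Consider the union of the paths in $T$ from the root to the images of the leaves of $\Theta_i$. In this tree at least $q$ nodes have two or more children, so at least $q$ nodes have none. Hence the images of the leaves of $\Theta_i$ contain an antichain of size $q$.

Now pick a deepest node in the union of these $q$ antichains, and let it represent one antichain that contains it. Discard that antichain. From each of the others, delete the nodes comparable with the chosen node; there is at most one, since they must be its ancestors or the node itself. Repeating this selects $q$ pairwise incomparable representatives.

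\smallskip
\emph{Step 3: conclusion.}
There are $m$ disjoint paths from the copy of $S_i$ in the root clique to $K_{x_i}$, with all vertices but the first in $K(\Theta_i)$. Indeed, we follow the matchings, and use that any two $m$-subsets of a clique are joined by $m$ disjoint paths within it. For $v\in U$, let $L_v$ consist of the root copy of $v$ and all of these paths that start there. The sets $L_v$ are disjoint and connected, and $L_v$ meets the bag of $z(x_i)$ whenever $v\in S_i$.

By Step~2, the nodes $z(x_i)$ are the leaves of the subtree of $T$ that they span. Up to subdivision, there is only one tree of maximum degree three with $q$ leaves for each $q\in\{3,4,5\}$. It has a node $z$ whose three branches divide the leaves into parts $Q_1,Q_2,Q_3$ of the stated sizes. Suppose that the $S_j'$ form a triad and let $v\in S_j'$. Then $L_v$ meets bags in the $j$-th branch at $z$ and in another branch, so it meets the $j$-th adhesion set at $z$. Now apply Corollary~\ref{cor:image} to the triad at $z$ and the partial map sending $L_v$ to $v$.
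\end{proof}

\subsection{All implications}

\begin{theorem}\label{thm:compare}
Let $(k,R)$ and $(k',R')$ be types and put $\Delta=k'-k$. Then $(k',R')$-isomorphism implies $(k,R)$-isomorphism if and only if the applicable condition below holds:
\begin{itemize}
\item[(a)] for $R\ne\{0\}$: $\Delta\ge0$ and $R'$ meets $[r-\Delta,r+2\Delta]$ for every $r\in R$;
\item[(b)] for $R=\{0\}$ and $k\ge5$: $\Delta\ge0$ and $\min R'\le2\Delta+1$;
\item[(c)] for $R=\{0\}$ and $k=4$: $\Delta\ge0$ and $\min R'\le2\Delta+2$.
\end{itemize}
Of the two remaining types, $(3,\{0\})$ defines the same relation as $(2,\{0,1\})$, and $(2,\{0\})$ is implied by every type.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:inclusion}, we must decide when $\B_{k,R}\subseteq\B_{k',R'}$.

(a) If $r$ satisfies \eqref{interval} and $r-\Delta\le r'\le r+2\Delta$, then $u-k'\le r'\le2k'-u-d$. So under the stated condition every $(k,R)$-decomposition is a $(k',R')$-decomposition.

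Conversely, assume the inclusion and let $r\in R$. Let $U$ be the disjoint union of a set of size $k-2r$ and three sets $P_1,P_2,P_3$ of size $r$. Take $q=3$ and $S_i=U\setminus P_i$, so that $m=k$. This triad has $u=k+r$ and $d=k-2r$, and is admissible for $(k,R)$. The other triads of the natural decomposition of $\Gamma_N$ have $u=k+1$ and $d=0$, and are admissible because $1\le\max R\le k-1$. Hence $\Gamma_N\in\B_{k,R}\subseteq\B_{k',R'}$ for all $N$. By Lemma~\ref{lem:force}, $(S_1,S_2,S_3)$ is admissible for $(k',R')$. That is, $k\le k'$ and some $r'\in R'$ satisfies $k+r-k'\le r'\le2k'-2k+r$.

(b) The decomposition in Lemma~\ref{lem:widths}(i) has $u\le k$ and $u+d\le2k-1$. It is therefore a $(k',R')$-decomposition under the stated condition. Conversely, take $U=[k]$, $q=5$, and $S_i=U\setminus\{i\}$. The natural decomposition has bags of size at most $k$, so $\Gamma_N\in\B_{k,\{0\}}$. If the inclusion holds, then by Lemma~\ref{lem:force} a triad $(U,U,U\setminus\{i\})$ is admissible for $(k',R')$. Thus $k\le k'$ and $\min R'\le2k'-(2k-1)$.

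(c) The same construction with $q=4$ forces a triad $(U,U\setminus\{i\},U\setminus\{j\})$ with $i\neq j$, which has $u+d=6$. This gives $k'\ge4$ and $\min R'\le2k'-6=2\Delta+2$. Conversely, let $F$ have treewidth at most three. We may assume that $F$ has at least four vertices, and take the tree decomposition of Lemma~\ref{lem:smooth}. Replace each node $x$ by two adjacent nodes with bag $U_x$ and four long paths, one with all bags $U_x\setminus\{v\}$ for each $v\in U_x$. Attach two of the paths, by their ends, to each of the two nodes. Attach the old edges with adhesion set $U_x\setminus\{v\}$ to distinct inner nodes of the corresponding path. Each triad now has $(u,d)=(4,2)$ or $(3,3)$, so this is a $(k',R')$-decomposition under the stated condition.

Finally, a graph has treewidth at most two if and only if it has branchwidth at most two \cite{GMX}, so $\B_{3,\{0\}}=\B_{2,\{0,1\}}$. The class $\B_{2,\{0\}}$ consists of the forests. For a tree, take a long path with bags $\{v\}$ for each vertex $v$. For each edge $vv'$, join unused inner nodes of the two paths through a node with bag $\{v,v'\}$. All triads have $u=d=1$, and are admissible for every type.
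\end{proof}

\section{Consequences for the Lasserre hierarchy}\label{sec:las}

We now specialize Theorem~\ref{thm:compare} to obtain Result~\ref{res:las}. Write $\mathrm{L}_t$, $\mathrm{L}_t^+$, and $\mathrm{SA}_k$ for the relations of types $(2t,\{t\})$, $(2t,\{0,t\})$, and $(k,\{0\})$.

\begin{theorem}\label{thm:las}
Let $s,t\ge1$ and $k\ge2$.
\begin{itemize}
\item[(1)] For $t\neq2$, $\mathrm L_t$ implies $\mathrm{SA}_k$ if and only if $k\le\lceil3t/2\rceil$. Moreover, $\mathrm L_2$ implies $\mathrm{SA}_k$ if and only if $k\le4$.
\item[(2)] $\mathrm L_t^+$ implies $\mathrm{SA}_k$ if and only if $k\le\max\{2t,3\}$.
\item[(3)] $\mathrm L_s$ implies $\mathrm L_t^+$ if and only if $s\ge\lceil4t/3\rceil$.
\item[(4)] $\mathrm L_t$ preserves the homomorphism counts from all graphs of branchwidth at most $k$ if and only if $k\le 3t/2$.
\end{itemize}
\end{theorem}

\begin{proof}
First let $(k,R)$ be a type with $0\in R$ and $R\neq\{0\}$. We apply Theorem~\ref{thm:compare}(a) with $(k',R')=(2s,\{s\})$. The condition for $r=0$ requires $s\le2(2s-k)$, that is, $2k\le3s$. This inequality implies that $\Delta\ge0$ and that $r\le s\le r+2\Delta$ for all $r\in R$. So $\mathrm L_s$ implies $(k,R)$-isomorphism if and only if $2k\le3s$. This proves (3) and (4). Taking $(k,R)=(2,\{0,1\})$, it also shows that $\mathrm L_t$ implies $\mathrm{SA}_3$ if and only if $t\ge2$.

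For (1), the relation $\mathrm{SA}_2$ is always implied. By part (c), $\mathrm L_t$ implies $\mathrm{SA}_4$ if and only if $t\ge2$. For $k\ge5$, part (b) gives the conditions $k\le2t$ and $t\le2(2t-k)+1$, which together are equivalent to $k\le\lceil3t/2\rceil$.

For (2) we have $\min R'=0$, so for $k\ge4$ the condition is just $k\le2t$. Lastly, $\mathrm L_t^+$ implies $\mathrm L_1^+$, which is the same relation as $\mathrm{SA}_3$.
\end{proof}

\begin{remark}
Taking $R'=\{0\}$ in Theorem~\ref{thm:compare}(a) shows that $\mathrm{SA}_{k'}$ implies $(k,R)$-isomorphism exactly when $k'\ge k+\max R$. For the Lasserre hierarchy this recovers the threshold $3t$ of \cite{RS}. Furthermore, by Theorem~\ref{thm:closed} the classes $\B_{2t,\{t\}}$ and $\B_{2t,\{0,t\}}$ are the homomorphism distinguishing closures, among simple graphs, of the classes $\mathcal L_t$ and $\mathcal L_t^+$ of that paper.
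\end{remark}

\appendix
\section{Tools from algebra and graph theory}

We record two known facts used above. The first combines results collected in \cite[Appendix~A]{MRV} with Choi's theorem \cite{Choi}.

\begin{lemma}\label{lem:cp}
Let $\A,\A'$ be self-adjoint subalgebras of $\mathbb C^{N\times N}$ containing the identity, let $\phi:\A\to\A'$ be a trace-preserving $*$-isomorphism, and let $\Pi$ be the orthogonal projection onto $\A$. Then $\phi$ is conjugation by a unitary and $\Pi$ is completely positive. Consequently, the Choi matrix $\sum_{i,j}E_{ij}\otimes\phi(\Pi(E_{ij}))$ is psd.
\end{lemma}

The second is a special case of \cite[Lemma~8]{Bodlaender}; see also \cite[Section~2.3]{RS}.

\begin{lemma}\label{lem:smooth}
A graph of treewidth at most three with at least four vertices has a tree decomposition in which every bag has size four and every adhesion set has size three.
\end{lemma}

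\end{document}
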